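# The Induced Gravitational-Wave Background: Bounds for Arbitrary Local Non-Gaussianity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The gravitational waves induced by curvature perturbations are known to be bounded from below at fixed primordial black hole abundance when the non-Gaussianity is quadratic, an observation behind the expectation that space-borne interferometers will test primordial black holes as dark matter. We study this question analytically for an arbitrary local function of a Gaussian field, keeping the full connected trispectrum. In particular, (1) we prove a lower bound on the induced spectrum that depends on the function only through the variance $\sigma^2$ of the curvature perturbation, and which for a monochromatic peak at $k_*$ gives $\Omega_{\rm GW}(k_*/5)\ge0.034\,\sigma^4$; (2) for such a peak we obtain the exact infrared tail at every polynomial order, and show that it is at least one quarter of the Gaussian tail of equal variance, with equality only for a purely quadratic field; (3) we extend the lower bound at fixed black hole abundance to every finite order, and prove an upper bound showing that detectability is lost by eighth order, where all of the dark matter can be formed with $\Omega_{\rm GW,0}h^2<4\times10^{-16}$ at every frequency.

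## 1 Introduction

A decade after the first direct detection of gravitational waves (GWs) [1], the millihertz band is about to be opened by LISA, Taiji and TianQin [2]. One of their cosmological targets is the background induced at second order by curvature perturbations [3]. The same perturbations can collapse into primordial black holes (PBHs) [4], and for asteroid-mass PBHs, which may be all of the dark matter (DM), the induced GWs fall in this band.

Cai, Pi and Sasaki [5] considered the quadratic model $\mathcal R=\mathcal R_g+F_{\rm NL}(\mathcal R_g^2-\langle\mathcal R_g^2\rangle)$. They found that the induced spectrum at fixed PBH abundance stays bounded from below as $F_{\rm NL}\to\infty$, and concluded that PBH DM must be visible to a LISA-like detector. This is one of the main results presented in the review [6]. The calculation is limited to quadratic order and to the disconnected part of the four-point function.

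Both limitations have since been addressed model by model. The connected trispectrum does contribute [7, 8], and some of its terms are negative [8]. The diagrams have been organized to arbitrary order [9], and a truncation at low order can give the wrong amplitude [10]. For a given relation $\mathcal R=F(\mathcal R_g)$ there are now non-perturbative expressions for the correlators [11] and lattice calculations of the GW spectrum [12], which find suppression as well as enhancement. Recent forecasts cover the whole asteroid-mass window [13], although foregrounds and quadratic non-Gaussianity weaken the conclusion [14]. All of these calculations require $F$ as an input, and $F$ is unknown on small scales. To our knowledge, no lower bound valid for every $F$ has been established, so it has remained possible that a suitable $F$ cancels most of the signal. We show that this cannot happen at fixed variance, and we determine what follows for PBHs.

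The paper is arranged as follows. In section 2 we set up the tensor amplitudes in 2.1 and decompose their spectrum into positive terms in 2.2. In section 3 we derive the lower bounds for a general power spectrum in 3.1, for a narrow peak in 3.2, and for the infrared tail in 3.3. In section 4 we turn to PBH DM, with a lower bound in 4.1 and an upper bound in 4.2. Section 5 gives the conclusions.

## 2 Induced GWs from local non-Gaussianity

### 2.1 Tensor amplitudes

We use the standard framework of Refs. [5–9], in which adiabatic scalar modes evolve linearly during radiation domination and source tensor modes at second order. Let $\phi(\mathbf x)=\int d^3q\,e^{i\mathbf q\cdot\mathbf x}\phi_{\mathbf q}$ be a homogeneous and isotropic Gaussian field of unit variance,

$$\langle\phi_{\mathbf q}\phi^*_{\mathbf q'}\rangle=\rho(q)\,\delta^3(\mathbf q-\mathbf q'),\qquad\int d^3q\,\rho=1,\qquad\bar q^2\equiv\int d^3q\,q^2\rho<\infty .$$

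We write $\rho_n$ for the $n$-fold convolution of $\rho$, and $\mathbf p_n$ for a random vector with density $\rho_n$, with $\mathbf p_0=0$. As in Ref. [11], the curvature perturbation is expanded in Hermite polynomials,

$$\mathcal R=F(\phi)=\sum_{n\ge1}a_n\frac{{\rm He}_n(\phi)}{\sqrt{n!}},\qquad\sigma^2\equiv\langle\mathcal R^2\rangle=\sum_{n\ge1}a_n^2 . \tag{2.1}$$

No $a_n$ is assumed small, and $a_1$ may vanish. The derivations are carried out for polynomial $F$. For any other $F$ of finite variance, we understand the all-orders spectrum as the limit of the spectra of the truncations of (2.1). The bounds of sections 3.1 and 3.2 are independent of the degree and therefore pass to this limit.

A tensor mode $\mathbf k$ is sourced by scalar modes $\mathbf q_{1,2}=\mathbf k/2\pm\mathbf r$. Write $\mathbf r=(X,Y,Z)$ with the $Z$ axis along $\mathbf k$, and define

$$S=q_1+q_2,\quad d=q_1-q_2,\quad y=\frac{q_1^2+q_2^2-3k^2}{2q_1q_2},\quad L=\ln\left|\frac{1+y}{1-y}\right|=\ln\frac{|S^2-3k^2|}{3k^2-d^2}.$$

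By the solution of Ref. [15], a helicity mode at late conformal time $\eta$ is proportional to $(H_s\sin k\eta-H_c\cos k\eta)/(k\eta)$, where for $J=c,s$

$$H_J(\mathbf k)=\int d^3r\,W_J(\mathbf k,\mathbf r)\,\mathcal R_{\mathbf q_1}\mathcal R_{\mathbf q_2},$$

$$W_c=\pi y^2\,\Theta(S-\sqrt3k)\,\frac{(X+iY)^2}{q_1q_2},\qquad W_s=y\,(yL-2)\,\frac{(X+iY)^2}{q_1q_2}. \tag{2.2}$$

With $\langle H_J(\mathbf k)H_J^*(\mathbf k')\rangle=\Pi_J(k)\delta^3(\mathbf k-\mathbf k')$, the oscillation-averaged spectrum summed over both helicities is

$$\Omega_{\rm GW}(k)=3\pi k^3\,[\Pi_c(k)+\Pi_s(k)]. \tag{2.3}$$

For a Gaussian field, $\Pi_J=2\sigma^4\int d^3r\,\rho(q_1)\rho(q_2)|W_J|^2$, and (2.3) is the formula of Ref. [15]. The present-day spectrum in the millihertz band is $\Omega_{\rm GW,0}h^2\simeq1.6\times10^{-5}\,\Omega_{\rm GW}$.

We will need simple bounds on the kernels. We have $X^2+Y^2\le q_1q_2$ and $y<1$, while $y\ge-1$ exactly when $S\ge\sqrt3k$. For $|y|\le1$ we have $0\le yL\le|L|$. For $y<-1$ we have $|y(yL-2)|=2\sum_{j\ge1}|y|^{1-2j}/(2j+1)\le|L|$. Using also $d^2\le k^2$ and $S^2+d^2=4r^2+k^2$, we find

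$$|W_c|\le\pi,\qquad|W_s|\le\max(2,|L|),\qquad-U\le L\le\ln_+\frac{2r^2}{k^2},\qquad U\equiv\ln_+\frac{3k^2}{|S^2-3k^2|}, \tag{2.4}$$

where $\ln_+=\max(\ln,0)$.

### 2.2 Decomposition into positive terms

The usual expansion in trispectrum diagrams has terms of both signs. We instead expand the amplitude $H_J$ in Wick-ordered products of $\phi$. Products of different order are uncorrelated [16], so each order adds a nonnegative amount to $\Pi_J$. The same device underlies the multi-point propagator expansion in large-scale structure [17].

Since ${\rm He}_n(\phi)=\,:\!\phi^n\!:$, Wick's theorem writes $H_J$ as a sum of terms labeled by the Hermite orders $m,n$ of the two factors of $\mathcal R$ and by the number $i$ of contractions between them. Such a term has $u=m-i$ and $v=n-i$ uncontracted fields, whose momenta sum to $\mathbf B$ and $\mathbf k-\mathbf B$ respectively. Its kernel is

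$$c_{mni}\,\big\langle W_J(\mathbf k,\mathbf B-\mathbf k/2+\mathbf p_i)\big\rangle,\qquad c_{mni}=\frac{a_ma_n\,i!}{\sqrt{m!\,n!}}\binom mi\binom ni, \tag{2.5}$$

where the average is over $\mathbf p_i$. Neither this average nor the symmetrization of the kernel can increase its norm. Hence the spectrum of a single term is at most

$$c_{mni}^2\,(u+v)!\int d^3B\,\rho_u(B)\,\rho_v(|\mathbf k-\mathbf B|)\,\big\langle|W_J(\mathbf k,\mathbf B-\mathbf k/2+\mathbf p_i)|^2\big\rangle . \tag{2.6}$$

If $u=0$ or $v=0$, one of $\mathbf q_1,\mathbf q_2$ is isotropically distributed, and the azimuthal average of $(X+iY)^2$ makes (2.5) vanish. At second order this leaves only $u=v=1$. Then $m=n$, $i=n-1$ and $c_{mni}=na_n^2$. Dropping all higher orders, we obtain

$$\Omega_{\rm GW}(k)\ge6\pi k^3\int d^3q\;\rho(|\mathbf k/2+\mathbf q|)\,\rho(|\mathbf k/2-\mathbf q|)\,\big(|K_c|^2+|K_s|^2\big), \tag{2.7}$$

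$$K_J(\mathbf k,\mathbf q)=\sum_{n\ge1}n\,a_n^2\,\big\langle W_J(\mathbf k,\mathbf q+\mathbf p_{n-1})\big\rangle . \tag{2.8}$$

For the quadratic model, the right-hand side of (2.7) is the sum of the Gaussian, C and planar terms of Ref. [8].

The function $F$ enters (2.8) only through the weights $a_n^2\ge0$. The kernel $W_J$ changes sign with the azimuth, however, so its averages could cancel one another or decay rapidly with $n$. The next section excludes both possibilities.

## 3 Lower bounds at fixed variance

### 3.1 General power spectrum

Upper limits on induced GWs are usually converted into limits on the curvature power by assuming Gaussianity or a particular form of $F$. The following inequality requires neither.

• For every $F$, every $\rho$ and every $k$,

$$\boxed{\;\Omega_{\rm GW}(k)\ge6\pi^3k^3\sigma^4\int_{q\ge4k}d^3q\;\rho(|\mathbf k/2+\mathbf q|)\,\rho(|\mathbf k/2-\mathbf q|)\,\Big[\min\Big(1,\frac{q^2}{5\bar q^2}\Big)\max(\Lambda,0)\Big]^2\;} \tag{3.1}$$

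where $\theta$ is the angle between $\mathbf q$ and $\mathbf k$, and

$$\Lambda=\sin^2\theta-\frac{k^2}{q^2}\Big(7.1+9\cos^2\theta\,\ln\frac{3q}{k}\Big). \tag{3.2}$$

The derivation has three steps.

#### Averages over a sphere

Let $\mathbf r=\mathbf q+\mathbf p$, with $\mathbf p$ uniform on a sphere of radius $p=xq$, and let $\alpha$ be the angle between $\mathbf r$ and $\mathbf q$. Then $r^2$ is uniform on $[(q-p)^2,(q+p)^2]$ and $\cos\alpha=(r^2+q^2-p^2)/(2rq)$. We take $x\ne1$, since the final estimates extend to $x=1$ by continuity. With $\lambda=\ln|(1+x)/(1-x)|$, we have $\langle r^{-2}\rangle=\lambda/(2xq^2)$ and $\langle r^{-4}\rangle=(q^2-p^2)^{-2}$, so that

$$f(x)\equiv q^2\Big\langle\frac{\cos^2\alpha}{r^2}\Big\rangle=\frac12+\frac{1-x^2}{4x}\lambda,\qquad g(x)\equiv\langle P_2(\cos\alpha)\rangle=\frac14+\frac34(1-x^2)f(x). \tag{3.3}$$

For $x\ge1$ these have the expansions

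$$f=\sum_{j\ge1}\frac{x^{-2j}}{4j^2-1},\qquad g=\sum_{j\ge1}\frac{3\,x^{-2j}}{(4j^2-1)(2j+3)},$$

and for $x\le1$ we have $f\ge1/2$ and $g(x)=1-x^2+x^2g(1/x)$. Three properties follow.

(a) We have $g\ge\max(1/4,\,1-x^2)$ for $x\le1$ and $g\ge1/(5x^2)$ for $x\ge1$. Hence $g\ge1/(1+5x^2)$ for all $x$.

(b) We have $f\le2.15\,g$. For $x\ge1$, the series of $2g-f$ has a positive first coefficient and negative later ones, and it vanishes at $x=1$. Therefore $2g\ge f$. For $x<1$, put $\delta=1-x^2$. The inequalities $1/(4f)\ge1-f$ and $\lambda/x=2\sum_{j\ge0}x^{2j}/(2j+1)\le2-\ln\delta$ give

$$\frac gf=\frac1{4f}+\frac{3\delta}4\ge\frac12+\frac\delta4\Big(3-\frac\lambda x\Big)\ge\frac12+\frac\delta4(1+\ln\delta)\ge\frac12-\frac1{4e^2}>\frac1{2.15}.$$

(c) Differentiating (3.3) gives $xg'=3(g-f)$. By (b) this is at least $-3.45\,g$, so $x^4g(x)$ is nondecreasing.

#### The kernel at finite frequency

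Choose the $X$ axis along the transverse part of $\mathbf q$. We claim that, for $q\ge4k$ and every radius $p$,

$${\rm Re}\,\big\langle W_c(\mathbf k,\mathbf q+\mathbf p)\big\rangle\ge\pi\,\Lambda\,g(p/q). \tag{3.4}$$

Set $k=1$ and write $W_c=\pi\,\omega\,(X+iY)^2/r^2$. Since $y=(r^2-5/4)/(q_1q_2)$,

$$\omega=\frac{r^2(r^2-5/4)^2}{(q_1q_2)^3}\,\Theta(S-\sqrt3),\qquad(q_1q_2)^2=(r^2+1/4)^2-Z^2 .$$

We bound $\omega$ from both sides. For $r^2>13/4$ the step function equals one, and $q_1q_2\le r^2+1/4$ gives

$$\omega\ge\Big(1-\frac5{2r^2}\Big)\Big(1-\frac3{4r^2}\Big)\ge1-\frac{13}{4r^2}.$$

As $\omega\ge0$, it follows that $1-\omega\le\epsilon(r)\equiv\min(1,13/4r^2)$ everywhere.

For $r^2\ge4/5$, put $t=r^2-1/4\le q_1q_2$. Then $t^3-(t+1/4)(t-1)^2=(7t^2-2t-1)/4>0$, so $\omega\le1$.

For smaller $r$, use $4(X^2+Y^2)=(S^2-1)(1-d^2)$, $4r^2=S^2+d^2-1$ and $4q_1q_2=S^2-d^2$. Wherever $\omega\neq0$ we have $S^2\ge3$ and $y^2\le1$. Thus $Y^2/r^2\le1-d^2$ and $\omega-1\le(2d^2-1)/(S^2-d^2)$. If $\omega>1$, it follows that

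$$\frac{Y^2}{r^2}(\omega-1)\le\frac12(1-d^2)(2d^2-1)\le\frac1{16}.$$

Together these estimates give the pointwise inequality

$$\frac{{\rm Re}\,W_c}\pi\ge\frac{X^2-Y^2}{r^2}-\frac{X^2}{r^2}\,\epsilon(r)-\frac1{16}\,\Theta(4/5-r^2). \tag{3.5}$$

Averaging over rotations about $\mathbf q$ replaces $(X^2-Y^2)/r^2$ by $\sin^2\theta\,P_2(\cos\alpha)$, and $X^2/r^2$ by $\sin^2\theta\cos^2\alpha+\frac12\cos^2\theta\sin^2\alpha$. The first term of (3.5) therefore averages to $g\sin^2\theta$, and three corrections remain.

First, property (b) gives $\langle\epsilon\cos^2\alpha\rangle\le13f/(4q^2)\le7g/q^2$.

Second, the event $r^2<4/5$ has probability at most $1/(5xq^2)$. Since $q\ge4$, it can occur only for $3/4<x<5/4$, where $xg\ge4/25$ by (a). The last term of (3.5) thus subtracts at most $0.08\,g/q^2$.

Third, we need $\langle\epsilon\rangle$. For $x\le1/2$ or $x\ge2$, property (a) gives

$$\langle r^{-2}\rangle\le\langle r^{-4}\rangle^{1/2}=\frac1{q^2|1-x^2|}\le\frac{20\,g}{3q^2}.$$

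For $1/2<x<2$ we have $r^2\le9q^2$ and $xg\ge1/10$, so

$$\langle\epsilon\rangle\le\frac1{4xq^2}\int_0^{9q^2}\epsilon\;d(r^2)=\frac{13}{16xq^2}\Big(1+\ln\frac{36q^2}{13}\Big)\le\frac{65}4\,\frac{g\ln3q}{q^2}.$$

The last expression also bounds $\langle\epsilon\rangle$ in the first two ranges, because $\ln3q>4/3$. Hence $\frac12\cos^2\theta\,\langle\epsilon\sin^2\alpha\rangle\le9\cos^2\theta\,g\ln(3q)/q^2$. Adding the three corrections proves (3.4).

#### Sum over all orders

Each $\mathbf p_{n-1}$ is isotropic, so (3.4) applies to every term of (2.8). Wherever $\Lambda\ge0$,

$$|K_c|\ge{\rm Re}\,K_c\ge\pi\Lambda\sum_na_n^2\;n\,\big\langle g(p_{n-1}/q)\big\rangle . \tag{3.6}$$

Now $\langle p_{n-1}^2\rangle=(n-1)\bar q^2$. Property (a) and Jensen's inequality give

$$n\,\big\langle g(p_{n-1}/q)\big\rangle\ge\frac n{1+5(n-1)\bar q^2/q^2}\ge\min\Big(1,\frac{q^2}{5\bar q^2}\Big).$$

Inserting this in (2.7) proves (3.1). The bound is uniform in the order because the contracted momenta dilute the quadrupole by a factor of order $1/n$, while the number of ways of contracting them supplies a factor $n$.

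### 3.2 Narrow peak

The usual benchmark is the monochromatic spectrum $\rho=\delta(q-k_*)/(4\pi k_*^2)$. In this case the sum over orders can be bounded optimally. Put $\tilde k=k/k_*$.

• For every $F$ and $\tilde k\le0.24$,

$$\boxed{\;\Omega_{\rm GW}(k)\ge\frac{3\pi^2}{16}\,\sigma^4\,\tilde k^2\,(1-8\tilde k^2)^2,\qquad\text{and in particular}\qquad\Omega_{\rm GW}(k_*/5)\ge0.034\,\sigma^4 .\;} \tag{3.7}$$

To derive it, define $\kappa_n=n\langle g(p_{n-1}/k_*)\rangle$. We first show that

$$\kappa_1=1,\qquad\kappa_2=\tfrac12,\qquad\kappa_n>0.54\quad(n\ge3). \tag{3.8}$$

The first two values are $g(0)$ and $2g(1)$. For the others, note that $j_2(rt)P_2(\cos\alpha)$ solves the Helmholtz equation in $\mathbf r$, so its mean over the sphere is $j_2(qt)j_0(pt)$. Integrating with $dt/t$ and using $\int_0^\infty j_2\,dt/t=1/3$ gives $g(x)=3\int_0^\infty j_2(t)j_0(xt)\,dt/t$. The vector $\mathbf p_{n-1}$ is a sum of $n-1$ independent steps of length $k_*$, and therefore

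$$\kappa_n=3n\int_0^\infty j_2(t)\,j_0(t)^{n-1}\,\frac{dt}t . \tag{3.9}$$

On $(0,\pi)$ the functions $j_0,j_1,j_3$ are positive, and $j_2/t=(j_1+j_3)/5\ge-j_0'/5$. This interval contributes at least $3/5$.

For $t\ge\pi$ we have $|j_2|\le t^{-1}(1+3t^{-2}+9t^{-4})^{1/2}\le1.2/t$ and $|j_0|^{n-1}\le\pi^{3-n}\sin^2t/t^2$. Also $\int_\pi^\infty\sin^2t\,dt/t^4\le1/(6\pi^3)$, because $\int_\pi^\infty\cos2t\,dt/t^4=2\int_\pi^\infty\sin2t\,dt/t^5>0$. The rest of the integral is thus at most $3.6\,n\pi^{3-n}/(6\pi^3)<0.06$ in absolute value, which proves (3.8).

The integral in (2.7) is now supported at $\theta=\pi/2$ and $q^2=k_*^2-k^2/4$, with total weight $\rho_2(k)=1/(8\pi k_*^2k)$. It reduces to

$$\Omega_{\rm GW}(k)\ge\tfrac34\,\tilde k^2\,\big(|K_c|^2+|K_s|^2\big). \tag{3.10}$$

For $\tilde k\le0.24$ the condition $q\ge4k$ holds. By property (c), $g(p/q)\ge(q/k_*)^4g(p/k_*)$. Equations (3.6) and (3.8) then give

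$$|K_c|\ge\frac{\pi\sigma^2}2\Big(1-\frac{\tilde k^2}4\Big)^2\Big(1-\frac{7.1\,\tilde k^2}{1-\tilde k^2/4}\Big)\ge\frac{\pi\sigma^2}2\,(1-8\tilde k^2),$$

which is (3.7).

A Gaussian field has $\Omega_{\rm GW}(k_*/5)\simeq0.268\,\sigma^4$ by (2.2). At this frequency, therefore, no local non-Gaussianity can reduce the signal below one eighth of the Gaussian signal of equal variance. Equivalently, an upper limit on the background implies $\sigma^2\le5.5\,[\Omega_{\rm GW}(k_*/5)]^{1/2}$ whatever $F$ may be.

### 3.3 Infrared tail

For a monochromatic peak, the disconnected non-Gaussian terms scale as $k^3$ up to logarithms [5]. Adshead, Lozanov and Weiner [8] showed for the quadratic model that the C and planar terms scale as $k^2$ and dominate over them. The coefficient of this tail can be given at every order.

• Let $F$ be any polynomial, and put $\ell=\ln(k_*^2/k^2)$. As $k\to0$,

$$\Omega_{\rm GW}(k)=\frac34\Big(\sum_n\kappa_na_n^2\Big)^2\tilde k^2\ell^2\,[1+o(1)], \tag{3.11}$$

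with $\kappa_n$ given by (3.9). If $\Omega_{\rm G}$ is the spectrum of the Gaussian field with the same peak and variance, then (3.8) implies

$$\boxed{\;\lim_{k\to0}\frac{\Omega_{\rm GW}(k)}{\Omega_{\rm G}(k)}\ge\frac14,\quad\text{with equality if and only if }F\propto\phi^2-1 .\;} \tag{3.12}$$

To derive (3.11), note that all momenta are bounded for polynomial $F$. Then (2.4) gives $|W_s|\le C\ell+U$, where $C$ denotes a constant independent of $k$. The function $U$ vanishes for $r>2k$ and has only a logarithmic singularity on the ellipsoid $S=\sqrt3k$. Hence $\int U^b\,d^3r=O(k^3)$ for every $b>0$.

Consider first the second-order part, which equals the right-hand side of (3.10). At fixed $\mathbf r\ne0$ we have $y\to1$ and $L=\ell+O(1)$, so $W_s/\ell\to(X+iY)^2/r^2$ and $W_c/\ell\to0$. Dominated convergence gives $K_s/\ell\to\sum_n\kappa_na_n^2$, provided that the average of $U$ tends to zero. This holds in each case:

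- For $n=1$, $U$ vanishes at $\mathbf r=\mathbf q$.
- For $n\ge3$, the density $\rho_{n-1}$ is bounded near $p=k_*$, so $\langle U\rangle=O(k^3)$.
- For $n=2$, the average is over a sphere through both foci of the ellipsoid. In units of $k$ this sphere tends to the plane $X=0$, which cuts the ellipsoid transversally, so $\langle U\rangle=O(k^2)$.

It remains to bound (2.6) for the finitely many terms with $u,v\ge1$ and $u+v\ge3$. We have $\rho_2(p)\le C/p$, and $\rho_j$ is bounded for $j\ge3$. The part of $|W_J|^2$ bounded by $C\ell^2$ therefore contributes at most $C\ell^2\rho_{u+v}(k)=O(\ell^2)$.

For the part bounded by $2U^2$, take $u\le v$ by symmetry. If $u=1$, then $\rho_v(|\mathbf k-\mathbf B|)$ is bounded and $\mathbf q_1=\mathbf B+\mathbf p_i$ has distribution $\rho_{i+1}$. This distribution either lies on the sphere $q_1=k_*$, where $U=0$, or has density at most $C/q_1$. If $u\ge2$, the weight $\rho_u\rho_v$ has bounded $L^{4/3}$ norm, and Hölder's inequality applies with $U^2\in L^4$. The contribution is $O(1)$ in both cases. All higher orders thus add only $O(k^3\ell^2)$ to $\Omega_{\rm GW}$, which proves (3.11).

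As a check, the quadratic model with $\langle\mathcal R_g^2\rangle=\mathcal A$ has $a_1^2=\mathcal A$ and $a_2^2=2F_{\rm NL}^2\mathcal A^2$, so its tail is proportional to $\mathcal A^2(1+F_{\rm NL}^2\mathcal A)^2$. The ratios of successive coefficients are $1/2$ and $2$, approached logarithmically. Ref. [8] reports about $0.43$ and $1.7$ from numerical integration at finite $k$. Their quotient is $0.25$, as a perfect square requires.

## 4 Primordial black holes as dark matter

We adopt the formation criterion of Ref. [5], in which the initial PBH fraction is $\beta={\rm Prob}(\mathcal R>\mathcal R_{\rm th})$ with $\mathcal R_{\rm th}\simeq1$. There, PBHs of mass $10^{22}\,$g are all of the DM for $\beta\simeq8.6\times10^{-15}$, and lighter PBHs need a smaller $\beta$. We write $\beta={\rm erfc}(\nu/\sqrt2)$ and use the benchmark $\nu^2=60$, for which $\beta\simeq9.5\times10^{-15}$.

### 4.1 Lower bound at every finite order

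The lower bound of Refs. [5, 6] holds because a quadratic function cannot produce a given abundance with arbitrarily small variance. With section 3 in hand, the argument extends to any order and includes the connected trispectrum.

• If $F$ is a polynomial of degree at most $N$ with PBH fraction $\beta$, then

$$\sigma^2\ge\frac{\mathcal R_{\rm th}^2}{\mathcal K_N(\nu)},\qquad\mathcal K_N(x)\equiv\sum_{n=1}^N\frac{{\rm He}_n(x)^2}{n!}. \tag{4.1}$$

This can be inserted in (3.1) for any spectrum. For a monochromatic peak it gives

$$\Omega_{\rm GW}(k_*/5)\ge0.034\,\frac{\mathcal R_{\rm th}^4}{\mathcal K_N(\nu)^2}. \tag{4.2}$$

Indeed, the Cauchy–Schwarz inequality gives $F(x)^2\le\sigma^2\mathcal K_N(x)$. The function $\mathcal K_N$ increases with $|x|$, by the classical argument of Sonine [18]. Hermite's equation implies

$$\frac d{dx}\Big[\frac{{\rm He}_n^2}{n!}+\frac{{\rm He}_{n-1}^2}{(n-1)!}\Big]=\frac{2x\,{\rm He}_{n-1}^2}{(n-1)!},$$

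and $\mathcal K_N$ is a sum of such pairs, plus $x^2$ when $N$ is odd. If (4.1) failed, we would have $|F|<\mathcal R_{\rm th}$ on an interval strictly larger than $[-\nu,\nu]$, and the PBH fraction would be smaller than $\beta$.

For the benchmark with $\mathcal R_{\rm th}=1$, Eq. (4.2) gives the following values.

| Degree $N$ | $\mathcal K_N(\sqrt{60})$ | Lower bound on $\Omega_{\rm GW,0}h^2$ at $k_*/5$ |
|---|---|---|
| 1 | $60$ | $1.5\times10^{-10}$ |
| 2 | $1800.5$ | $1.6\times10^{-13}$ |
| 3 | $34290.5$ | $4.6\times10^{-16}$ |
| 4 | $4.725\times10^5$ | $2.4\times10^{-18}$ |

The best power-law-integrated sensitivity of LISA is of order $10^{-14}$–$10^{-13}$, depending on the observing time and detection threshold [19]. The bound falls below this level for $N\ge3$. That alone does not show that the signal can be hidden, since we discarded positive terms in deriving it.

### 4.2 Upper bound and loss of detectability

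It has long been expected that heavy tails weaken the link between PBHs and induced GWs [20], and Ref. [14] quantifies the effect at quadratic order. Here we bound the complete spectrum from above in an explicit family of models.

• Let $\mathcal R=\sigma\,{\rm He}_N(\phi)/\sqrt{N!}$, with the peaked spectrum $q^3\rho\propto q^3e^{-q^2/2k_0^2}$. Then for all $k$,

$$\boxed{\;\Omega_{\rm GW}(k)\le(14+N)\,\langle\mathcal R^4\rangle,\qquad\langle\mathcal R^4\rangle=\sigma^4\sum_{j=0}^N\binom Nj^2\binom{2j}j .\;} \tag{4.3}$$

Here $m=n=N$, and there is one term (2.5) at each order $2j$. It has $u=v=j$ and

$$c_{NNi}^2\,(2j)!=\sigma^4\binom Nj^2\binom{2j}j .$$

The same expansion with unit kernel gives the formula for $\langle\mathcal R^4\rangle$.

In the integral (2.6), $\mathbf k$ and $\mathbf r$ are independent isotropic Gaussian vectors, with variances $2jk_0^2$ and $(N-j/2)k_0^2$ per component. Put $\chi=k/(k_0\sqrt{2j})$ and $\psi(\chi)=\sqrt{2/\pi}\,\chi^3e^{-\chi^2/2}$, so that $\psi<0.93$. Equations (2.3) and (2.6) give

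$$\Omega_{\rm GW}(k)\le\frac34\,\sigma^4\sum_{j=1}^N\binom Nj^2\binom{2j}j\,\psi(\chi)\,\big\langle|W_c|^2+|W_s|^2\big\rangle, \tag{4.4}$$

where the average is over $\mathbf r$. Measure momenta in units of $k$ and put $V=S^2-3$. Since $U<2$ for $|V|\ge1/2$, Eq. (2.4) yields

$$|W_c|^2+|W_s|^2\le\pi^2+4+\ln_+^2(2r^2)+U^2\,\Theta(1/2-|V|).$$

For the third term, $\ln_+^2z\le0.55\,z$ and $\langle2r^2\rangle\le3N/\chi^2$. Since $\psi/\chi^2\le0.484$, we obtain $\psi\,\langle\ln_+^2(2r^2)\rangle\le0.8N$.

For the last term, any centered isotropic Gaussian density is at most $(3/2\pi er^2)^{3/2}$. When $|V|<1/2$ we have $r^2\ge(S^2-1)/4\ge3/8$, so the density is below $0.321$. The ellipsoid of given $S$ has volume $\pi(S^3-S)/6$, whose derivative with respect to $V$ is less than $\pi S/4<1.47$. The probability density of $V$ is therefore below $1/2$ in this range, and the average of the last term is at most $\frac12\int_{-3}^3\ln^2(3/|V|)\,dV=6$.

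Finally, $\frac34[0.93(\pi^2+10)+0.8N]\le14+N$, which proves (4.3).

Now take $N=8$. The sum in (4.3) equals $2\,157\,759$, and ${\rm He}_8(\sqrt{60})=7\,642\,905$. Choosing $\sigma=\sqrt{8!}/{\rm He}_8(\sqrt{60})$ makes $\mathcal R>1$ whenever $|\phi|>\sqrt{60}$, so that $\beta\ge{\rm erfc}(\sqrt{30})>8.6\times10^{-15}$. Any smaller abundance is reached by lowering $\sigma$. Consequently $\langle\mathcal R^4\rangle<1.03\times10^{-12}$, and

$$\Omega_{\rm GW,0}h^2<4\times10^{-16}\qquad\text{at every frequency.} \tag{4.5}$$

The scale $k_0$ is free and sets the PBH mass. This model therefore supplies all of the DM anywhere in the mass range considered in Ref. [5], with an induced background more than an order of magnitude below the LISA sensitivity.

## 5 Conclusions

We have bounded the induced GW spectrum for general local non-Gaussianity, with all connected and disconnected contributions included. The results are as follows.

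(1) The spectrum obeys the lower bound (3.1), which depends on the non-Gaussianity only through $\sigma^2$. For a monochromatic peak it gives $\Omega_{\rm GW}(k_*/5)\ge0.034\,\sigma^4$. GW limits on the variance of the curvature perturbation thus cannot be evaded by any choice of the local function.

(2) The infrared tail of a monochromatic peak is given at every polynomial order by (3.11). It is at least one quarter of the Gaussian tail of equal variance. This constant is optimal, and is attained only by the limit $|F_{\rm NL}|\to\infty$ of the quadratic model.

(3) The lower bound at fixed PBH abundance of Refs. [5, 6] extends to every finite order. The accompanying guarantee of detection does not, as it fails for an explicit polynomial of degree eight.

These statements hold within second-order perturbation theory in a radiation-dominated Universe, for a curvature perturbation built from one Gaussian field. They do not include GWs from the nonlinear collapse of the rare regions with $\mathcal R\sim1$, or from later PBH mergers. Section 4 also relies on a simple threshold criterion, and a treatment based on the compaction function would change its numbers. We do not claim that the finite-frequency constants are optimal, and we have not determined the lowest degree at which the signal can escape detection. When the space-borne detectors operate, a null result will limit the small-scale variance for any local non-Gaussianity, while its conversion into a limit on PBH DM will require an assumption about the tail of the distribution.
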